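\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{A short proof of the upper bound\\ in the Karatsuba divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Iudelevich's estimate for $\sum_{p\le x}1/\tau(p+a)$, with the factor $4$ in the main term lowered to $2\sqrt{\pi}$. Selberg's sieve is applied to the divisors of $p+a$. The only non-elementary input is the classical Bombieri--Vinogradov theorem.

Bibliography: 12 titles.
\end{abstract}

\section*{Introduction}

Let $\tau(n)$ be the number of divisors of $n$, and fix an integer $a\ge1$. Karatsuba's divisor problem, which dates from 2004, asks how the sum over primes
$$
\Phi_a(x)=\sum_{p\le x}\frac1{\tau(p+a)}
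$$
grows as $x\to+\infty$. Two classical results lie behind it:
$$
\sum_{p\le x}\tau(p-1)\sim\frac{\zeta(2)\zeta(3)}{\zeta(6)}\,x,
\qquad
\sum_{n\le x}\frac1{\tau(n)}\sim\frac{cx}{\sqrt{\ln x}}\quad(c>0).
$$
The first was obtained conditionally by Titchmarsh \cite{Ti} and unconditionally by Linnik \cite{Li}. The second is due to Ramanujan \cite{Ra}.

In 2022, Iudelevich \cite[Theorem~1]{Iu} showed that
\begin{equation}\label{eq1}
\Phi_a(x)\le 4K(a)\frac{x}{(\ln x)^{3/2}}+O\biggl(\frac{x\ln\ln x}{(\ln x)^{5/2}}\biggr),
\end{equation}
where $K(a)=K\beta(a)$ and
\begin{gather*}
K=\frac1{\sqrt\pi}\prod_p\sqrt{\frac p{p-1}}\,\biggl(p\ln\frac p{p-1}-\frac1{p-1}\biggr),\\
\beta(a)=\prod_{p\mid a}\biggl(1+\frac1{p(p-1)\ln(p/(p-1))-1}\biggr).
\end{gather*}
For the shift $p-1$, Gabdullin, Konyagin and Iudelevich \cite{GKI} proved a lower bound of the same order and conjectured that the sum is asymptotic to $Kx(\ln x)^{-3/2}$. They also noted that an upper bound of this order, with an unspecified constant, follows from a result of Pollack \cite[Corollary~1.2]{Po}. A recent preprint of Hughes \cite[Theorem~7]{Hu} compares sums of multiplicative functions over shifted primes with sums over shifted integers free of small prime factors. It covers $1/\tau$ and so offers a route to the asymptotic formula itself, but it rests on new and much deeper estimates for bilinear forms.

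Our purpose is to prove \eqref{eq1} by a short classical argument. This argument also gives a slightly smaller constant.

\begin{theorem}\label{t1}
For every fixed integer $a\ge1$,
$$
\Phi_a(x)\le\bigl(2\sqrt\pi+o(1)\bigr)K(a)\frac{x}{(\ln x)^{3/2}},\qquad x\to+\infty.
$$
Since $2\sqrt\pi<4$, the estimate \eqref{eq1} follows, and for $x\ge x_0(a)$ it holds without the remainder term.
\end{theorem}

As in \cite{Iu}, the result is ineffective.

The proof in \cite{Iu} gives the integer $n$ the weight $1/\tau(n+a)$ and uses a sieve to detect primes. This requires Korolev's analogue of the Bombieri--Vinogradov theorem for $1/\tau$ \cite[Lemma~13]{Ko} and a uniform asymptotic expansion for the sum of $1/\tau(k)$ over $k$ coprime to a given modulus. It also requires a long analysis of Selberg's weights against the secondary terms of that expansion, which are not multiplicative.

We keep the primes and use the sieve to handle $1/\tau$. The number $1/\tau(n)$ is the proportion of divisors of $n$ that are equal to $1$. Hence, for any real numbers $\rho_d$ with $\rho_1=1$,
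\begin{equation}\label{eq2}
\frac1{\tau(n)}\le\frac1{\tau(n)}\sum_{k\mid n}\biggl(\sum_{d\mid k}\rho_d\biggr)^2.
\end{equation}
When the square is expanded, $\tau(n)$ disappears from the right-hand side (Lemma~\ref{l1}), and it remains to count primes in progressions. There is only one quadratic form, and its local densities give exactly the Euler factors of $K$. The sieve now has dimension $1/2$ rather than $1$. This leaves enough room in the constant for a crude treatment of the main term (Lemma~\ref{l3}).

The use of sieve weights to bound a multiplicative function with values in $[0,1]$ is not new: see Alladi \cite{Al}, and Matom\"aki and Radziwi{\l}{\l} \cite[\S\,10]{MR}. For square-free $n$, \eqref{eq2} is a majorant of their type, with Selberg's weights in place of combinatorial ones. Averaging over all divisors also takes exact account of prime powers, which matters for the constant. Lemma~\ref{l2} is Selberg's optimization, and the use of Cauchy's inequality in Lemma~\ref{l4} is standard (for both, see \cite[Ch.~3]{HR}), as is the convolution method in Lemma~\ref{l3}. All four lemmas are proved below.

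\section{Auxiliary results}\label{s1}

We write $\omega(m)$ for the number of distinct primes dividing $m$, and $\rad m$ for their product. Implied constants may depend on $a$ and on the parameter $\varepsilon$ introduced below. Let $w$ be the multiplicative function given by
$$
w(p^j)=\frac1{j(j+1)},\qquad j\ge1.
$$
In particular, $0<w(m)\le1$ for all $m$.

\begin{lemma}\label{l1}
For every $n\ge1$ and every square-free $d$,
$$
\frac1{\tau(n)}\sum_{\substack{k\mid n\\ d\mid k}}1=\sum_{\substack{m\mid n\\ \rad m=d}}w(m).
$$
\end{lemma}

\begin{proof}
Let $v_p\ge0$ be the exponent of $p$ in $n$. The left-hand side equals $\prod_{p\mid d}v_p/(v_p+1)$. The right-hand side equals $\prod_{p\mid d}\sum_{1\le j\le v_p}1/(j(j+1))$, and each of these sums telescopes to $v_p/(v_p+1)$.
\end{proof}

For square-free $d$, put
\begin{equation}\label{eq3}
g(d)=\sum_{\rad m=d}\frac{w(m)}{\varphi(m)}.
\end{equation}
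This function is multiplicative, and
$$
g(p)=\frac1{p-1}\sum_{j\ge1}\frac{p^{1-j}}{j(j+1)}=\frac p{p-1}-p\ln\frac p{p-1}.
$$
The series shows that
\begin{equation}\label{eq4}
0<g(p)<\frac1{p-1}\le1,\qquad g(p)=\frac1{2p}+O\biggl(\frac1{p^2}\biggr),
\end{equation}
and the closed form shows that
\begin{equation}\label{eq5}
\begin{gathered}
\sqrt\pi\,K=\prod_p\bigl(1-g(p)\bigr)\biggl(1-\frac1p\biggr)^{-1/2},\\
\beta(a)=\prod_{p\mid a}\biggl(1+\frac{1/(p-1)}{1-g(p)}\biggr)\ge\prod_{p\mid a}\frac1{1-g(p)}.
\end{gathered}
\end{equation}

Let $h$ be the multiplicative function, supported on the square-free integers coprime to $a$, with $h(p)=g(p)/(1-g(p))$ for $p\nmid a$. For $z\ge2$, let $\mathcal D$ be the set of square-free $d\le z$ coprime to $a$, and put
$$
H=H(z)=\sum_{d\in\mathcal D}h(d)=\sum_{d\le z}h(d).
$$

\begin{lemma}\label{l2}
There are real numbers $\rho_d$, vanishing for $d\notin\mathcal D$, such that $\rho_1=1$, $|\rho_d|\le1$ and
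$$
\sum_{d_1,d_2\in\mathcal D}\rho_{d_1}\rho_{d_2}\,g([d_1,d_2])=\frac1H.
$$
\end{lemma}

\begin{proof}
For $d\in\mathcal D$, take
$$
\rho_d=\frac{\mu(d)}{Hg(d)}\sum_{\substack{l\in\mathcal D\\ d\mid l}}h(l).
$$
Then $\rho_1=1$. Since $h(d)/g(d)=\sum_{e\mid d}h(e)$, we have
$$
H|\rho_d|=\sum_{e\mid d}\ \sum_{k:\,dk\in\mathcal D}h(ek)\le H,
$$
because the products $ek$ are distinct elements of $\mathcal D$. For $\delta\in\mathcal D$, M\"obius inversion gives $\sum_{d\in\mathcal D,\ \delta\mid d}\rho_dg(d)=\mu(\delta)h(\delta)/H$. Finally,
$$
g([d_1,d_2])=\frac{g(d_1)g(d_2)}{g((d_1,d_2))}=g(d_1)g(d_2)\sum_{\delta\mid(d_1,d_2)}\frac1{h(\delta)},
$$
so the quadratic form equals $\sum_{\delta\in\mathcal D}h(\delta)^{-1}\bigl(h(\delta)/H\bigr)^2=1/H$.
\end{proof}

\begin{lemma}\label{l3}
As $z\to+\infty$,
$$
\frac1{H(z)}\le\frac{\sqrt\pi\,K(a)+o(1)}{\sqrt{\ln z}}.
$$
\end{lemma}

\begin{proof}
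We compare $H^2$ with the harmonic series. Define a multiplicative function $b$ by
$$
\sum_{j\ge0}b(p^j)t^j=\bigl(1+h(p)t\bigr)^2\biggl(1-\frac tp\biggr),
$$
so that $\sum_{d_1d_2=n}h(d_1)h(d_2)=\sum_{kl=n}b(k)/l$. By \eqref{eq4}, the values $b(p)$, $b(p^2)$, $b(p^3)$ are $O(p^{-2})$, and $b(p^j)=0$ for $j\ge4$. Thus $\sum_k|b(k)|$ converges. Since $1+h(p)$ equals $1/(1-g(p))$ for $p\nmid a$ and $1$ for $p\mid a$, it follows from \eqref{eq5} that
$$
B:=\sum_{k\ge1}b(k)=\prod_p\bigl(1+h(p)\bigr)^2\biggl(1-\frac1p\biggr)
=\frac1{\pi K^2}\prod_{p\mid a}\bigl(1-g(p)\bigr)^2\ge\frac1{\pi K(a)^2}.
$$
Now
$$
\frac{H(z)^2}{\ln z}\ge\frac1{\ln z}\sum_{d_1d_2\le z}h(d_1)h(d_2)
=\sum_{k\ge1}b(k)\biggl(\frac1{\ln z}\sum_{l\le z/k}\frac1l\biggr).
$$
The expression in parentheses is uniformly bounded and tends to $1$ for each fixed $k$. By dominated convergence the right-hand side tends to $B$, and the lemma follows.
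\end{proof}

For $(m,a)=1$, define $E(m)$ by
\begin{equation}\label{eq6}
\#\{p\le x:\ m\mid p+a\}=\frac{\li x}{\varphi(m)}+E(m),\qquad \li x=\int_2^x\frac{dt}{\ln t}.
\end{equation}
We use the Bombieri--Vinogradov theorem (see \cite{Bo} or \cite[Ch.~3]{HR}) in the following form: for any fixed $\varepsilon>0$ and $A>0$,
\begin{equation}\label{eq7}
\sum_{\substack{m\le x^{1/2-\varepsilon}\\ (m,a)=1}}|E(m)|\ll_A\frac x{(\ln x)^A}.
\end{equation}

\begin{lemma}\label{l4}
Fix $0<\varepsilon<1/4$, and let $\mathcal M$ be the set of all $m\ge1$ with $(m,a)=1$ and $\rad m\le x^{1/2-2\varepsilon}$. Then
$$
R:=\sum_{m\in\mathcal M}3^{\omega(m)}|E(m)|\ll\frac x{(\ln x)^2}.
$$
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq6} is at most $(x+a)/m$, so $E(m)\ll x/\varphi(m)$ for every $m\in\mathcal M$. By Mertens' estimate $\sum_{p\le x}1/p=\ln\ln x+O(1)$,
$$
V:=\sum_{m\in\mathcal M}\frac{9^{\omega(m)}}{\varphi(m)}\sqrt{\frac m{\rad m}}
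\le\prod_{p\le x}\biggl(1+\frac9{(p-1)(1-p^{-1/2})}\biggr)\ll(\ln x)^9.
$$
If $m\in\mathcal M$ and $m>x^{1/2-\varepsilon}$, then $m/\rad m>x^\varepsilon$. Applying \eqref{eq7} to the remaining $m$, we get
$$
\sum_{m\in\mathcal M}|E(m)|\ll x^{1-\varepsilon/2}V+\frac x{(\ln x)^{13}}\ll\frac x{(\ln x)^{13}}.
$$
Cauchy's inequality now gives
\[
R^2\le\sum_{m\in\mathcal M}9^{\omega(m)}|E(m)|\cdot\sum_{m\in\mathcal M}|E(m)|
\ll xV\cdot\frac x{(\ln x)^{13}}\ll\frac{x^2}{(\ln x)^4}.\qedhere
\]
\end{proof}

\section{Proof of the theorem}\label{s2}

Fix $0<\varepsilon<1/4$, let $x$ be large, and take the numbers $\rho_d$ of Lemma~\ref{l2} with $z=x^{1/4-\varepsilon}$. Expanding the square in \eqref{eq2} and applying Lemma~\ref{l1} with $d=[d_1,d_2]$, we find that for every $n\ge1$
$$
\frac1{\tau(n)}\le\sum_{d_1,d_2\in\mathcal D}\rho_{d_1}\rho_{d_2}
\sum_{\substack{m\mid n\\ \rad m=[d_1,d_2]}}w(m).
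$$
Every $m$ with $\rad m=[d_1,d_2]$ is coprime to $a$ and has $\rad m\le z^2$, so it belongs to $\mathcal M$. Put $n=p+a$ and sum over $p\le x$. By \eqref{eq6},
$$
\Phi_a(x)\le\sum_{d_1,d_2\in\mathcal D}\rho_{d_1}\rho_{d_2}
\sum_{\rad m=[d_1,d_2]}w(m)\biggl(\frac{\li x}{\varphi(m)}+E(m)\biggr).
$$
By \eqref{eq3} and Lemma~\ref{l2}, the terms containing $\li x$ add up to $(\li x)/H(z)$. The terms containing $E(m)$ add up to at most $R$ in absolute value, since $|\rho_{d_1}\rho_{d_2}w(m)|\le1$ and at most $3^{\omega(m)}$ pairs $d_1,d_2$ satisfy $[d_1,d_2]=\rad m$. Lemmas~\ref{l3} and~\ref{l4} therefore give
$$
\Phi_a(x)\le\frac{\li x}{H(z)}+R
\le\biggl(\sqrt{\frac{\pi}{1/4-\varepsilon}}+o(1)\biggr)K(a)\frac x{(\ln x)^{3/2}}.
$$
As $\varepsilon$ may be taken arbitrarily small, Theorem~\ref{t1} is proved. \qed

\end{document}
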